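\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[On the Cauchy transform equation for free SDEs]{On the Cauchy transform equation for free stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
We give a short proof of Kargin's equation for the Cauchy transform of a free
diffusion. The proof telescopes the resolvent along a Riemann sum and uses
nothing about the stochastic integral except its definition.\bigskip
\end{quotation}

\section{Introduction}

A free stochastic differential equation (free SDE) describes an operator
$X_t$ that moves under a drift and a non-commutative noise:
\begin{equation}
dX_t=a(X_t)\,dt+b(X_t)(dW_t)c(X_t).  \label{sde}
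\end{equation}
The noise $W_t$ is the free Brownian motion, which is the large-size limit of
Brownian motion on Hermitian matrices. The integral that gives a meaning to
(\ref{sde}) was constructed by K\"ummerer and Speicher \cite{KS} and by Biane
and Speicher \cite{BS}.

The spectral distribution of $X_t$ is encoded in its \emph{Cauchy transform}
$g_t=E(G_t)$, where $E$ is the trace and $G_t=(X_t-z)^{-1}$ is the
\emph{resolvent}. Write $a_t=a(X_t)$, and similarly for $b$ and $c$. The main
theorem of Kargin's paper \cite[Theorem 3.2]{Kb} says that if $a$, $b$, $c$
are locally operator-Lipschitz, then every norm-bounded solution of
(\ref{sde}) satisfies
\begin{equation}
\frac{dg_t}{dt}=-E(a_tG_t^2)+E(b_tc_tG_t)\,E(b_tc_tG_t^2).  \label{intro}
\end{equation}
He used this equation to find the spectral distributions of several free
diffusions.

Our aim is to prove (\ref{intro}) without stochastic calculus. By definition,
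$X_t$ is a limit of Riemann sums. We add the terms of such a sum one at a time
and watch the trace of the resolvent. Each term contains a single increment of
$W$. The norm of this increment is known exactly, and the increment is free
from everything that precedes it. Hence the effect of one term can be read off
from a geometric series, and these effects add up to a Riemann sum for the
right-hand side of (\ref{intro}). The result is Theorem \ref{main}. It
contains Kargin's theorem, and it needs neither a Lipschitz condition nor
self-adjointness.

The closest earlier argument is Kargin's own. We take from it the second-order
expansion of the resolvent and the formula for the trace of an alternating
product of four factors. He applies the expansion to a true increment of the
solution, which contains the stochastic integral
$B=\int_t^{t+h}b_s(dW_s)c_s$. This operator is in general not free from the
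past, and three facts about it have to be supplied. These are size estimates
strong enough to control products of three factors, the martingale property,
and a version of the It\^o isometry that evaluates $E(BH_1BH_2)$ for $H_1$ and
$H_2$ in the past \cite[Lemma 3.3]{Kb}. Our proof needs none of them, because
it never estimates a sum of noise terms and never multiplies two such sums.
The only thing needed in exchange is that Riemann sums converge uniformly in
the upper limit, which follows directly from their convergence.

The other derivations known to us rest on more machinery. Dabrowski \cite{D}
notes that the functional It\^o formula \cite[Proposition 4.3.4]{BS} applies
to the resolvent, and he weakens its hypotheses. Izumi and Ueda
\cite[Section 2]{IU} treat a particular process by differentiating the
identity $G_t(X_t-z)=1$. Their computation is brief, but it presupposes the
functional It\^o formula, the It\^o product rule, and the uniqueness of the
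decomposition into a martingale and a drift. Nikitopoulos
\cite[Section 3.5]{N} obtains a traced formula for all $C^2$ functions from
the product rule and polynomial approximation. Schl\"uchtermann and Wibmer
\cite[Section 4]{SW} combine the product rule with multiple operator
integrals. Jekel, Kemp and Nikitopoulos \cite{JKN} derive a very general It\^o
formula from a theory of quadratic covariation. These works prove much more
than (\ref{intro}), and our contribution is the proof rather than the formula.

The devices that we use have a history as well. Passing to step integrands is
a standard opening in the proof of the classical It\^o formula
\cite[Chapter 4]{O}. Changing one summand at a time and expanding to second
order is Lindeberg's method. It was applied to sums of non-commuting variables
by Kargin \cite{Ka}, and to their resolvents by Banna and C\'ebron \cite{BC}.

Section \ref{prelim} fixes the definitions. Section \ref{solutions} relates
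our hypotheses to those of \cite{Kb}, Section \ref{theory} contains the
theorem and its proof, and Section \ref{examples} gives two examples.

\section{Free Stochastic Integration\label{prelim}}

\subsection{The free Brownian motion}

Let $\mathcal{A}$ be a von Neumann algebra with a faithful normal tracial
state $E$, and let $(\mathcal{A}_t)_{t\geq0}$ be an increasing family of
unital von Neumann subalgebras. A process $x_t$ is \emph{adapted} if
$x_t\in\mathcal{A}_t$ for all $t$. Limits, continuity and the symbol $O(\cdot)$
refer to the operator norm unless we say otherwise.

Two unital subalgebras are \emph{free} if every product of trace-zero elements
taken alternately from the two has trace zero. A \emph{free Brownian motion}
is an adapted self-adjoint process $W_t$ with $W_0=0$, such that each
increment $S=W_{s+h}-W_s$ generates an algebra free from $\mathcal{A}_s$ and
has the semicircle distribution with mean $0$ and variance $h$. We need three
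properties of $S$:
\begin{equation}
\|S\|=2\sqrt h,\qquad E(Sx)=0,\qquad E(SxSy)=h\,E(x)E(y)  \label{rules}
\end{equation}
for all $x,y\in\mathcal{A}_s$. The first holds because $E$ is faithful, so
that the spectrum of $S$ is the support $[-2\sqrt h,2\sqrt h]$ of its
distribution. Freeness gives $E(S^kx)=E(S^k)E(x)$, and the second property is
the case $k=1$. The third is bilinear in $x$ and $y$. If $x=1$ or $y=1$, it is
the case $k=2$, and if $E(x)=E(y)=0$, both sides vanish.

\subsection{Free stochastic integral\label{integral}}

We use the definition in \cite[Section 2.2]{Kb}. Let $b_s$ and $c_s$ be
adapted and continuous on $[0,T]$. For a partition
$\Pi=\{0=s_0<\dots<s_m=t\}$ of $[0,t]$, where $t\leq T$, put
\begin{equation*}
I(\Pi)=\sum_{k=0}^{m-1}b_{s_k}(W_{s_{k+1}}-W_{s_k})c_{s_k}.
\end{equation*}
The integral $I_t=\int_0^tb_s(dW_s)c_s$ is the limit of $I(\Pi)$ as the mesh
of $\Pi$ tends to zero.

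This convergence is automatically uniform in $t$, by the argument familiar
from the Saks--Henstock lemma. Given $\varepsilon>0$, choose $\delta>0$ such
that any two sums over $[0,T]$ with mesh less than $\delta$ differ by at most
$\varepsilon$. The same is then true over $[0,t]$, because two partitions of
$[0,t]$ can be extended to $[0,T]$ by the same points, and the added terms
cancel. Letting the mesh of one of the two partitions tend to zero, we get
\begin{equation}
\|I(\Pi)-I_t\|\leq\varepsilon  \label{uniform}
\end{equation}
for every $t\leq T$ and every partition $\Pi$ of $[0,t]$ with mesh less than
$\delta$.

In particular, $I_t$ is continuous. Indeed, for $0<h<\delta$ we can append the
point $t+h$ to $\Pi$, which gives
$\|I_{t+h}-I_t\|\leq2\varepsilon+2\|b_t\|\|c_t\|\sqrt h$.

\section{Free Stochastic Differential Equations}

\subsection{Solutions\label{solutions}}

A solution of (\ref{sde}) on $[0,t_0)$ is an adapted process such that
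\begin{equation}
X_t=X_0+\int_0^ta_s\,ds+\int_0^tb_s(dW_s)c_s,\qquad 0\leq t<t_0,
\label{process}
\end{equation}
with $a_s=a(X_s)$, $b_s=b(X_s)$ and $c_s=c(X_s)$. In \cite{Kb}, the operators
$X_t$ are self-adjoint and the functions $a,b,c:\mathbb{R}\to\mathbb{C}$ are
locally operator-Lipschitz, which means that they induce Lipschitz maps on
bounded sets of self-adjoint operators.

In this situation $a_t$, $b_t$ and $c_t$ are adapted and continuous. For $b_t$
and $c_t$, this is part of the definition of the stochastic integral. Both
integrals in (\ref{process}) are continuous in the upper limit, so $X_t$ is
continuous, and therefore so is $a(X_t)\in\mathcal{A}_t$. We keep only these
two properties of the coefficients.

\subsection{Equations for the Cauchy Transform\label{theory}}

\begin{theorem}
\label{main}Let $a_t$, $b_t$, $c_t$ be adapted continuous processes on
$[0,t_0)$, let $X_0\in\mathcal{A}_0$, and let $X_t$ satisfy (\ref{process}).
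Suppose that $z\in\mathbb{C}$ is such that $G_t=(X_t-z)^{-1}$ exists for all
$t\in[0,t_0)$. Then $g_t=E(G_t)$ is continuously differentiable on $[0,t_0)$,
and
\begin{equation}
\frac{dg_t}{dt}=-E(a_tG_t^2)+E(b_tc_tG_t)\,E(b_tc_tG_t^2).  \label{equation}
\end{equation}
\end{theorem}

For self-adjoint $X_t$ every non-real $z$ qualifies, so by Section
\ref{solutions} this includes Theorem 3.2 of \cite{Kb}. More generally,
(\ref{equation}) holds at every pair $(t,z)$ for which $X_t-z$ is invertible,
since invertibility is an open condition and the process can be restarted at
any time.

\medskip
\textbf{Proof:} Fix $t\in(0,t_0)$. The processes $a_s$, $b_s$, $c_s$, $G_s$
are continuous, hence bounded, on $[0,t]$. Put $h=t/n$ and let $s$ run over
the grid $0,h,\dots,t$. All implied constants below are independent of $n$ and
$s$. Define
\begin{equation*}
Y_0=X_0,\qquad Y_{s+h}=Y_s+ha_s+b_s(W_{s+h}-W_s)c_s.
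\end{equation*}
These are the Riemann sums for (\ref{process}). By (\ref{uniform}) and the
uniform continuity of $a_s$, we have
$\varepsilon_n:=\max_s\|Y_s-X_s\|\to0$. Since
$Y_s-z=(X_s-z)\bigl(1+G_s(Y_s-X_s)\bigr)$, the resolvents
$R_s=(Y_s-z)^{-1}\in\mathcal{A}_s$ exist for large $n$, and
\begin{equation}
R_s=G_s+O(\varepsilon_n).  \label{close}
\end{equation}

Consider one step. We omit the index $s$ and write $S=W_{s+h}-W_s$ and
$D=ha+bSc$. Then $R=O(1)$ and $D=O(\sqrt h)$, so the geometric series for
$R_{s+h}=(1+RD)^{-1}R$ gives
\begin{align*}
R_{s+h}-R&=-RDR+RDRDR+O(h^{3/2})\\
&=-hRaR-RbScR+Rb\,S(cRb)S\,cR+O(h^{3/2}).
\end{align*}
All factors other than $S$ belong to $\mathcal{A}_s$. By (\ref{rules}) and the
cyclicity of the trace,
\begin{equation}
E(R_{s+h})-E(R)=h\bigl[-E(aR^2)+E(bcR)\,E(bcR^2)\bigr]+O(h^{3/2}).
\label{step}
\end{equation}

Let $F_s$ be the right-hand side of (\ref{equation}) at time $s$. By
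(\ref{close}), the bracket in (\ref{step}) equals $F_s+O(\varepsilon_n)$.
Adding the $n$ steps and using (\ref{close}) at $s=t$, we obtain
\begin{equation*}
g_t-g_0=h\sum_{k=0}^{n-1}F_{kh}+O(\varepsilon_n+\sqrt h).
\end{equation*}
The function $F$ is continuous, so letting $n\to\infty$ gives
$g_t-g_0=\int_0^tF_s\,ds$. QED.

\medskip
\textbf{Remark.} The existence of the integral as a limit in operator norm
comes from the free Burkholder--Gundy inequality \cite[Theorem 3.2.1]{BS}. It
is needed to state the theorem, here as in \cite{Kb}, but the method does not
depend on it. Consider the usual symmetric case, in which $X_0$ and $a_t$ are
self-adjoint, $c_t=b_t^*$, and $\eta=|\mathrm{Im}\,z|>0$. Suppose we know only
that the Riemann sums converge in the norm $\|x\|_2=E(x^*x)^{1/2}$. Section
\ref{integral} applies unchanged to this norm, so $X_t$ is
$\|\cdot\|_2$-continuous and $\varepsilon_n:=\max_s\|Y_s-X_s\|_2\to0$. The
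operators $Y_s$ and $X_s$ are self-adjoint, whence
$\|R_s\|,\|G_s\|\leq\eta^{-1}$ and $\|R_s-G_s\|_2\leq\eta^{-2}\varepsilon_n$.
Since $|E(xy)|\leq\|x\|\|y\|_2$, these bounds can replace (\ref{close}), the
function $F$ is still continuous, and the rest of the proof stands.

\medskip
The same computation handles several noise terms, an extension that is
mentioned without a formula in \cite[Section 3.1]{Kb}.

\begin{proposition}
\label{several}In Theorem \ref{main}, replace the stochastic integral by a
finite sum $\sum_i\int_0^tb_{i,s}(dW_s)c_{i,s}$ with adapted continuous
coefficients. Then
\begin{equation*}
\frac{dg_t}{dt}=-E(a_tG_t^2)
+\sum_{i,j}E(c_{i,t}G_tb_{j,t})\,E(c_{j,t}G_t^2b_{i,t}).
\end{equation*}
\end{proposition}

\textbf{Proof:} Repeat the proof of Theorem \ref{main} with
$D=ha+\sum_ib_iSc_i$. The terms $Rb_iSc_iR$ have trace zero, and (\ref{rules})
gives
\begin{equation*}
E(Rb_iSc_iRb_jSc_jR)=h\,E(c_iRb_j)\,E(c_jR^2b_i).
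\end{equation*}
This changes the bracket in (\ref{step}) and the function $F$ accordingly, and
nothing else. QED.

\subsection{Examples\label{examples}}

We illustrate the two respects in which the results above are more general
than (\ref{intro}) for self-adjoint solutions of (\ref{sde}). Both examples
use the identities
\begin{equation*}
G^2=\frac{\partial G}{\partial z},\qquad E(XG)=1+zg,\qquad
E(X^2G)=E(X)+z+z^2g.
\end{equation*}

\subsubsection{Geometric Brownian motion with two noise terms}

The equation
\begin{equation*}
dX_t=\theta X_t\,dt+X_t\,dW_t+(dW_t)X_t,\qquad X_0=1,
\end{equation*}
with real $\theta$, is considered in \cite[Section 3.3.3]{Kb}. The Riemann
sums of the stochastic integrals have trace zero by (\ref{rules}), so
$E(X_t)=e^{\theta t}$. In Proposition \ref{several} take $(b_1,c_1)=(X,1)$ and
$(b_2,c_2)=(1,X)$. The double sum is
\begin{equation*}
2E(XG)E(XG^2)+E(G)E(X^2G^2)+E(X^2G)E(G^2),
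\end{equation*}
which is the derivative in $z$ of $E(XG)^2+g\,E(X^2G)$. Therefore
\begin{equation*}
\frac{\partial g}{\partial t}=\frac{\partial}{\partial z}
\Bigl[2z^2g^2+\bigl((3-\theta)z+e^{\theta t}\bigr)g\Bigr].
\end{equation*}

\subsubsection{Unitary Brownian motion}

Biane's free unitary Brownian motion \cite{B} is the unitary solution of
\begin{equation*}
dX_t=-\tfrac12X_t\,dt+i(dW_t)X_t,\qquad X_0=1.
\end{equation*}
It is not self-adjoint, but Theorem \ref{main} applies whenever $|z|\neq1$.
With $a_t=-X_t/2$ and $b_tc_t=iX_t$, we recover the known equation
\begin{equation*}
\frac{\partial g}{\partial t}
=\Bigl(\frac12-E(XG)\Bigr)E(XG^2)
=-\Bigl(\frac12+zg\Bigr)\frac{\partial(zg)}{\partial z}.
\end{equation*}

\begin{thebibliography}{JKN}
\bibitem[BC]{BC} M.~Banna and G.~C\'ebron. \newblock Operator-valued matrices
with free or exchangeable entries. \newblock arXiv:1811.05373.

\bibitem[B]{B} P.~Biane. \newblock Free Brownian motion, free stochastic
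calculus and random matrices. \newblock In \emph{Free Probability Theory},
volume~12 of \emph{Fields Institute Communications}, pages 1--19. American
Mathematical Society, 1997.

\bibitem[BS]{BS} P.~Biane and R.~Speicher. \newblock Stochastic calculus with
respect to free Brownian motion and analysis on Wigner space. \newblock
\emph{Probability Theory and Related Fields}, 112:373--409, 1998.

\bibitem[D]{D} Y.~Dabrowski. \newblock A free stochastic partial differential
equation. \newblock \emph{Annales de l'Institut Henri Poincar\'e,
Probabilit\'es et Statistiques}, 50:1404--1455, 2014.

\bibitem[IU]{IU} M.~Izumi and Y.~Ueda. \newblock Remarks on free mutual
information and orbital free entropy. \newblock arXiv:1306.5372.

\bibitem[JKN]{JKN} D.~A.~Jekel, T.~A.~Kemp, and E.~A.~Nikitopoulos. \newblock
A martingale approach to noncommutative stochastic calculus. \newblock
arXiv:2308.09856.

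\bibitem[Ka]{Ka} V.~Kargin. \newblock A proof of a non-commutative central
limit theorem by the Lindeberg method. \newblock arXiv:math/0703345.

\bibitem[Kb]{Kb} V.~Kargin. \newblock On free stochastic differential
equations. \newblock \emph{Journal of Theoretical Probability}, 24:821--848,
2011. arXiv:1101.2697.

\bibitem[KS]{KS} B.~K\"ummerer and R.~Speicher. \newblock Stochastic
integration on the Cuntz algebra $O_\infty$. \newblock \emph{Journal of
Functional Analysis}, 103:372--408, 1992.

\bibitem[N]{N} E.~A.~Nikitopoulos. \newblock It\^o's formula for
noncommutative $C^2$ functions of free It\^o processes. \newblock
arXiv:2011.08493.

\bibitem[O]{O} B.~{\O}ksendal. \newblock \emph{Stochastic Differential
Equations}. Sixth edition. \newblock Springer, 2003.

\bibitem[SW]{SW} G.~Schl\"uchtermann and M.~Wibmer. \newblock Numerical
solution of free stochastic differential equations. \newblock
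arXiv:2210.00348.
\end{thebibliography}
\end{document}
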